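\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Jumping nef cones from a single equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\Pic{\text{Pic}}
\def\Cl{\text{Cl}}
\def\Nef{\text{Nef}}
\def\Spec{\text{Spec}\, }
\def\Proj{\text{Proj}\, }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

In a smooth family of Fano varieties, the nef cone is locally constant,
by a theorem of Wi\'sniewski \cite{W1, W2}. De Fernex and Hacon proved
the same for $\Q$-factorial terminal Fano varieties of dimension at most 3,
and for Gorenstein ones of dimension 4 \cite[Theorem 6.9]{DH}.
Totaro showed that one can go no further. He found a $\Q$-factorial terminal
Fano degeneration of the blow-up of $\P^4$ along a line in which
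the nef cone shrinks, together with Gorenstein degenerations
of $\P^a\times\P^b$ that behave in the same way
\cite[Theorems 1.1 and 2.1]{Totaro}.

Totaro's proofs go through flips, as does the account in the survey
\cite{DHsurvey}. For each of the two kinds of family, he constructs
a small contraction of the total space onto a variety of matrices of rank
at most 1, finds its exceptional locus, checks the sign of the canonical
class there, and identifies the flip or flop. The contraction is used to show
that the special fiber is Fano. The flip supplies a divisor which is ample
on every fiber but one.

This paper proves both theorems in full, over any field, with no
contraction of the total space and no flip. All the families are
given by the one equation
$$x_0^dy_0+x_1y_1+\cdots+x_by_b=tg$$
in a toric variety of Picard number 2, on which $x_0,\ldots,x_b,g$ have
no common zero. The jump can be seen in the equation. For $t\neq 0$,
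it prevents the $x_i$ from vanishing together, and so their divisor class
is nef. For $t=0$ they do vanish together, along a curve on which their
class is negative. The Fano property comes from adjunction, and
a single affine chart gives $\Q$-factoriality and the Picard number
(Theorem \ref{scroll}). Taking $d=1$ yields the products
(Theorem \ref{product}), and taking $a=b=d=2$ yields the 4-fold
(Theorem \ref{four}).

The examples themselves, including the use of an equation of the form $f=tg$,
are Totaro's, and Lemma \ref{cone} is the standard discrepancy
calculation that he also uses. What changes is the verification, which we
carry out in Cox's homogeneous coordinates \cite{Cox}. Reading
the ample cone and the canonical class from the degrees of such coordinates
is a method developed by Berchtold and Hausen \cite{BH}. It was applied
to smooth varieties with equations like ours in \cite{FH, FHN},
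and deformations of toric varieties are written in these coordinates
in \cite{LM}. We use no theorem from these last four papers. Beyond the
quotient construction, the only toric fact we need is that the
anticanonical class of a toric variety is the sum of the classes
of its coordinate divisors \cite[Theorem 8.2.3]{CLS}. (Over any field,
the invariant volume form of the torus has a simple pole along each of them.)

\section{A degeneration of scrolls}

Fix a field $k$ and integers $a\geq b\geq 1$ and $d\geq 1$. Grade the ring
$R=k[x_0,\ldots,x_b,g,y_0,\ldots,y_a]$ by $\Z^2=\Z L\oplus \Z H$ as follows:
$$\begin{array}{c|cccc}
\text{variable} & x_0,\ldots,x_b & g & y_1,\ldots,y_a & y_0\\ \hline
\text{degree} & L & G:=L+H & H & H-(d-1)L.
\end{array}$$
The grading defines an action of $G_m^2$. Consider the toric varieties
$$T=\{(x,g)\neq 0,\ y\neq 0\}/G_m^2,\qquad S=\{x\neq 0,\ y\neq 0\}/G_m^2,$$
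where the variable $g$ is omitted for $S$. Thus $S$ is a scroll:
the map $[x]$ makes it a $\P^a$-bundle over $\P^b$, and $L,H$ is
a basis for $\Pic(S)$. The polynomial
$$f=x_0^dy_0+x_1y_1+\cdots+x_by_b$$
has degree $G$, and so we can define $X=\{f=tg\}\subset T\times A^1$.

\begin{theorem}
\label{scroll}
The scheme $X$ is a variety, flat and projective over $A^1$,
with $X_t\cong S$ for $t\neq 0$. The fiber $X_0$ is a normal variety,
$\Q$-factorial if $b\geq 2$, with
\begin{equation}
\label{K}
-K_{X_0}=(b+2-d)G+(a-b+d-1)H.
\end{equation}
On every fiber, $G$ and $H$ form a basis for $N^1$, and $pG+qH$ is ample
for $p,q>0$. The cone $\Nef(X_0)$ is spanned by $G$ and $H$,
and it is strictly contained in $\Nef(X_t)$ for $t\neq 0$.
\end{theorem}

{\bf Proof. }{\it The ambient space. }The variety $T$ is covered by the charts
$\{uv\neq 0\}=\Spec R[1/uv]_0$, where $u$ is one of $x_0,\ldots,x_b,g$
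and $v$ is one of the $y_j$. For $(u,v)\neq (g,y_0)$, the degrees of $u$
and $v$ form a basis for $\Z^2$. Such a chart is the affine space
obtained by setting $u=v=1$, and the quotient map is a trivial $G_m^2$-bundle
over it. These charts miss only the point $P$ where $g$ and $y_0$
are the only nonzero coordinates. The degrees of $g$ and $y_0$ span
a subgroup of index $d$. So $dL$ and $dH$ are Cartier on $T$.

Let $D=pG+qH$ with $p,q$ positive integers. The line through $D$ strictly
separates the degrees of the $u$'s from those of the $v$'s. Hence every monomial
whose degree is a positive multiple of $D$ is divisible by some $uv$. Also, $D$
is interior to the cone spanned by $\deg u$ and $\deg v$ for each pair
$(u,v)$, so some $u^iv^j$ with $i,j>0$ is such a monomial. Therefore
$T=\Proj \oplus_{m\geq 0}R_{mD}$, the two sides having the same charts.
Thus $T$ is projective, $D$ is ample, and $G$ and $H$ are nef.

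{\it The fibers. }The polynomials $f$ and $f-tg$ are irreducible, because they
are linear forms in $y,g$ whose coefficients have no common factor.
So $X_0$ and $X$ are varieties, and $X$ is flat over $A^1$, which it dominates.
For $t\neq 0$ we eliminate $g=f/t$. As $f$ vanishes when $x=0$, the
condition $(x,g)\neq 0$ becomes $x\neq 0$, and so $X_t\cong S$.

Among the partial derivatives of $f$ are $x_0^d,x_1,\ldots,x_b,y_1,\ldots,y_b$.
So the affine hypersurface $f=0$ is smooth outside the locus
\begin{equation}
\label{sing}
x=0,\qquad y_1=\cdots=y_b=0,
\end{equation}
which has codimension $2b\geq 2$ in it. The hypersurface is therefore normal,
and so is $X_0$. The class $-K_T$ is the sum of the degrees of all the
variables, and $X_0$ has class $G$. Adjunction on the smooth variety $T-P$ gives
$-K_{X_0}=(b+2-d)L+(a+1)H$, which is (\ref{K}).

{\it Divisors on $X_0$. }In the chart $x_b=y_0=1$, the equation $f=0$ can be
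solved for $y_b$. This open subset of $X_0$ is thus an affine space,
and $\Cl(X_0)$ is generated by the components of $\{x_by_0=0\}$.
If $b\geq 2$, then $f$ keeps at least two terms, and so remains irreducible,
when we set either $x_b$ or $y_0$ to zero. There are then two
components, $\{x_b=0\}$ and $\{y_0=0\}$, each the support of a $\Q$-Cartier
divisor. So $X_0$ is $\Q$-factorial, of Picard number at most 2.

(The bound on the Picard number also holds for $b=1$. Here the components are
$\{x_0=x_1=0\}$, $\{x_1=y_0=0\}$ and, if $a>1$, $\{y_0=y_1=0\}$.
The third is not $\Q$-Cartier, since it cuts the first in a nonempty
subset of codimension 2. So $\Pic(X_0)$ has rank at most 2.)

{\it The nef cones. }Let $C\subset T$ be the curve where all coordinates other
than $g,y_0,y_1$ vanish, and $C'$ the curve where all coordinates other
than $x_0,g,y_1$ vanish. Both lie in $X_0$. Since $g$ has no zero on $C$,
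$y_1$ has no zero on $C'$, and $G+H$ is ample, we have
$$G\cdot C=0<H\cdot C,\qquad H\cdot C'=0<G\cdot C'.$$
So the nef classes $G$ and $H$ form a basis for $N^1(X_0)$ and span
$\Nef(X_0)$. They are nef on every fiber. Finally, $L=G-H$ is negative
on $C\subset X_0$, whereas for $t\neq 0$ it is nef on $X_t$,
where its sections $x_0,\ldots,x_b$ have no common zero. \qed

\medskip

The singularities in both applications are cones over quadrics.

\begin{lemma}
\label{cone}
Let $Q$ be a smooth quadric of dimension $n>d\geq 1$. Then the cone
$V=\Spec \oplus_{m\geq 0}H^0(Q,O(md))$ is terminal.
\end{lemma}

{\bf Proof. }The cone is resolved by the total space $M$ of $O_Q(-d)$,
with exceptional divisor the zero section $E$. Restriction to $E$
identifies $\Pic(M)$ with $\Pic(Q)$. It takes $E$ to $O(-d)$ and $K_M+E$
to $K_Q=O(-n)$. Hence $K_M\sim_{\Q}(n/d-1)E$. It follows that
$K_V\sim_{\Q}0$ and that $E$ has discrepancy $n/d-1>0$. \qed

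\section{Degenerating a product of projective spaces}

\begin{theorem}[Totaro]
\label{product}
Let $a\geq b\geq 1$. There is a flat projective family $X\arrow A^1$,
with $X$ a smooth variety of dimension $a+b+1$, such that
$X_t\cong \P^a\times\P^b$ and $\Nef(X_0)\subsetneq \Nef(X_t)$ for all $t\neq 0$.
If $a>b$, then $X_0$ is a Fano variety with terminal Gorenstein singularities,
which are $\Q$-factorial when $b>1$. If $a=b$, then $X_0$ is smooth
and $-K_{X_0}$ is nef and big.
\end{theorem}

The case $(a,b)=(3,2)$ is the one that rules out extending the
Gorenstein result of de Fernex and Hacon to dimension 5.

{\bf Proof. }Apply Theorem \ref{scroll} with $d=1$, so that
$S=\P^a\times\P^b$ and
$$-K_{X_0}=(b+1)G+(a-b)H.$$
This is ample for $a>b$. For $a=b$ it is nef, and it is big because
$2G=(G+H)+L$ is the sum of an ample class and an effective class.

Only the singularities remain to be checked. Since $d=1$, the quotient map
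is a $G_m^2$-bundle over all of $T$. So $T$ is smooth and the hypersurface $X_0$
is Gorenstein. The derivatives of $f-tg$ with respect
to $y_0,\ldots,y_b,t$ are $x_0,\ldots,x_b,-g$. These have no common zero,
and so $X$ is smooth. The singular locus of $X_0$ is
$\{x=0,\ y_0=\cdots=y_b=0\}$, which is empty if $a=b$. If $a>b$, it is covered
by the charts $g=y_j=1$ with $j>b$. In each of these, $X_0$ is the product
of $A^{a-b-1}$ with the cone over the smooth $2b$-dimensional quadric
$\sum_{i=0}^b x_iy_i=0$. That is terminal by Lemma \ref{cone}. \qed

\section{Degenerating the blow-up of $\P^4$ along a line}

\begin{theorem}[Totaro]
\label{four}
There is a variety $X$, flat and projective over $A^1$, such that $X_0$
is a $\Q$-factorial terminal Fano 4-fold and, for all $t\neq 0$, the fiber $X_t$
is the blow-up of $\P^4$ along a line and $\Nef(X_0)\subsetneq\Nef(X_t)$.
\end{theorem}

For comparison with \cite{Totaro}, the weighted projective space
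$P(1^5,2)$ used there has coordinates $x_0y_0,x_1y_0,x_2y_0,y_1,y_2,gy_0$
in our notation. We will not need it.

{\bf Proof. }Apply Theorem \ref{scroll} with $a=b=d=2$. Then $X_0$ is
a $\Q$-factorial 4-fold, its nef cone is strictly smaller than that of $X_t$,
and $-K_{X_0}=2G+H$ is ample.

The blow-up of the line $z_0=z_1=z_2=0$ in $\P^4$ consists of the pairs
$([z],[x])\in \P^4\times\P^2$ with
$$z=(x_0y_0,\,x_1y_0,\,x_2y_0,\,y_1,\,y_2)$$
for some $y\neq 0$. Giving $x$ degree $L$ and $z$ degree $H$ gives
$y_0,y_1,y_2$ the degrees $H-L,H,H$. So this blow-up is the scroll $S$.

By (\ref{sing}), $X_0$ is smooth outside $P$. The degrees $H\pm L$ of $g$
and $y_0$ span the subgroup $\{iL+jH: i+j \text{ even}\}$. Setting $g=y_0=1$
therefore identifies the coordinate ring of the chart of $X_0$ around $P$ with
the part of even total degree in
$$k[x_0,x_1,x_2,y_1,y_2]/(x_0^2+x_1y_1+x_2y_2).$$
The quadric 3-fold with this equation is smooth in every characteristic.
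Lemma \ref{cone}, with $n=3$ and $d=2$, shows that $X_0$ is terminal. \qed

\begin{thebibliography}{99}

\bibitem{BH} F.~Berchtold and J.~Hausen. Cox rings and combinatorics.
{\it Trans.\ Amer.\ Math.\ Soc.\ }{\bf 359} (2007), 1205--1252.

\bibitem{Cox} D.~Cox. The homogeneous coordinate ring of a toric variety.
{\it J.\ Algebraic Geom.\ }{\bf 4} (1995), 17--50.

\bibitem{CLS} D.~Cox, J.~Little, and H.~Schenck. {\it Toric varieties. }Amer.\
Math.\ Soc.\ (2011).

\bibitem{DH} T.~de Fernex and C.~Hacon. Deformations of canonical pairs
and Fano varieties. {\it J.\ Reine Angew.\ Math.\ }{\bf 651} (2011), 97--126.

\bibitem{DHsurvey} T.~de Fernex and C.~Hacon. Rigidity properties of Fano
varieties. {\it Current developments in algebraic geometry}, MSRI
Publications {\bf 59}. arXiv:0911.0504.

\bibitem{FH} A.~Fahrner and J.~Hausen. On intrinsic quadrics. arXiv:1712.09822.

\bibitem{FHN} A.~Fahrner, J.~Hausen, and M.~Nicolussi. Smooth projective
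varieties with a torus action of complexity 1 and Picard number 2.
arXiv:1602.04360.

\bibitem{LM} A.~Laface and M.~Melo. On deformations of toric varieties.
arXiv:1610.03455.

\bibitem{Totaro} B.~Totaro. Jumping of the nef cone for Fano varieties.
{\it J.\ Algebraic Geom.\ }{\bf 21} (2012), 375--396.

\bibitem{W1} J.~Wi\'sniewski. On deformation of nef values.
{\it Duke Math.\ J.\ }{\bf 64} (1991), 325--332.

\bibitem{W2} J.~Wi\'sniewski. Rigidity of the Mori cone for Fano manifolds.
{\it Bull.\ London Math.\ Soc.\ }{\bf 41} (2009), 779--781.

\end{thebibliography}

\end{document}
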